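\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\m}{\mathrm{mod}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Limits of non-integrable rays]{Limits of non-integrable rays in Thurston's boundary of the Universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
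Shrinking the vertical trajectories of a holomorphic quadratic differential gives a ray in the universal Teichm\"uller space. For every rational differential on a simply connected semialgebraic domain, and more generally for every differential definable in an o-minimal structure, we prove that the ray has at most one limit point in Thurston's boundary, and we compute it. When almost all vertical trajectories are infinite, we find the Liouville currents along the ray up to a bounded error.

General differentials behave differently: we construct a geodesic ray that shrinks the vertical foliation and converges to a \emph{horizontal} leaf crossing it. We also show that the ray of Strebel's chimney has no limit point in the uniform weak* topology.
\end{abstract}

\maketitle

\section{Introduction}

The points of the universal Teichm\"uller space $T(\DD)$ are the normalized quasisymmetric homeomorphisms of $S^1=\partial\DD$. Pulling back the Liouville measure $\LL$ places $T(\DD)$ among the geodesic currents. The directions in which it goes to infinity form Thurston's boundary, the space $PML_{bdd}(\DD)$ of projective bounded measured laminations (cf. \cite{BS}, and \cite{Bon} for closed surfaces).

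A holomorphic quadratic differential $\varphi\not\equiv0$ on $\DD$ determines quasiconformal maps $T_\eps$, $0<\eps\le1$, given by $x+iy\mapsto x+i\eps y$ in natural parameters. The ray $\eps\mapsto T_\eps$ is geodesic whenever these maps are extremal. We study the currents $\LL_\eps=T_\eps^*(\LL)$ as $\eps\to0^+$. Limits are in the weak* topology unless we say otherwise.

On a closed surface such a ray converges if the vertical foliation is uniquely ergodic or consists of cylinders (Masur \cite{Mas}), but it may diverge in general (Lenzhen \cite{Len}). For integrable $\varphi$ on $\DD$, Hakobyan and \v Sari\'c \cite{HS1,HS2} proved that the ray converges to the class of
$$
\mu_\varphi=\int\delta_{\g(x)}\,\frac{dx}{l(x)}
$$
(see also \cite{MS}). Here $dx$ is the transverse measure on the vertical trajectories, $l(x)$ is the length of a trajectory, and $\g(x)$ is the geodesic with the same endpoints.

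For non-integrable $\varphi$ the measure $\mu_\varphi$ may vanish. Hakobyan and \v Sari\'c \cite{HS3} found the limits for $\pm dz^2$ on a horizontal strip and for $dz^2$ on Strebel's chimney $C=\{y<0\}\cup\{|x|<1\}$. The published version of their paper also treats non-accumulating families of chimneys (cf. \cite[Theorem 6.3]{HS3} and the account in \cite{DH}). Dong and Hakobyan \cite{DH} computed the limit sets for rapidly accumulating chimneys and obtained divergent rays. These results concern particular plane domains.

Our first theorem applies to every rational differential on a simply connected semialgebraic domain. In particular it applies to $e^{it}dz^2$ on every simply connected polygon, bounded or not, and to rational differentials on $\DD$ with poles of any order on $S^1$. We prove (cf. \S\ref{sec:def})

\vskip .2 cm
\noindent{\bf Theorem 1.} {\it Let $U\subsetneq\mathbb C$ be a simply connected domain and let $\varphi\not\equiv0$ be holomorphic on $U$. Assume that $U$ and $\varphi$ are definable in an o-minimal expansion of the real field. Then exactly one of the following holds as $\eps\to0^+$.
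\begin{itemize}
\item[(a)] $\mu_\varphi\ne0$ and $\eps\LL_\eps\to\pi\mu_\varphi$.
\item[(b)] $\LL_\eps/m(\eps)$ converges to a non-zero measured lamination with finitely many leaves, where $m(\eps)\to\infty$ and $m(\eps)=O(\log\frac1\eps)$.
\item[(c)] $\LL_\eps$ stays bounded on each compact set of geodesics, and the ray has no limit point in $PML_{bdd}(\DD)$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)} the ray converges to a point of $PML_{bdd}(\DD)$.}
\vskip .2 cm

The case that occurs, the limit and the rate are read off from a formula. It holds for the larger class of differentials of \emph{locally finite type}, for which $\DD$ can be cut along vertical trajectories into regions between two graphs (Definition \ref{def:type}). If $\mu_\varphi=0$, then near a vertical side and at a scale $r\in(\eps,1)$ each compressed region looks like a half-plane or a quadrant. These pieces fit together into sectors, which we call \emph{chains}. A chain $c$ has an angle $\theta(c)$, and $\delta_c$ is the unit mass on the geodesic joining its two ends. We prove (cf. Theorem \ref{thm:formula} for the precise form)

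\vskip .2 cm
\noindent{\bf Theorem 2.} {\it Let $\varphi$ be of locally finite type. Then $\eps\LL_\eps\to\pi\mu_\varphi$. If $\mu_\varphi=0$, then locally on the space of geodesics
$$
\LL_\eps=\int_\eps^1\ \sum_{c\text{ \rm a chain at scale }r}\frac{\pi}{\theta(c)}\,\delta_c\ \frac{dr}{r}+O(1).
$$}

\noindent{\bf Remark 1.} The first assertion is the formula of \cite{HS2} in the present setting, and the main point is the second. Theorem 2 covers the strip and every half-plane with non-accumulating chimneys. The weight $2/3$ of a chimney leaf (cf. \cite{DH}) is $\pi$ divided by the angle $3\pi/2$. The accumulating chimneys of \cite{DH} are not covered. However, the formula gives a divergent geodesic ray from only three regions (\S\ref{sec:ex}), so definability cannot be replaced by finiteness in Theorem 1.
\vskip .2 cm

In the examples of \cite{HS3,DH} the limit does not cross the vertical foliation, and one might expect this for every $\varphi$. It is true for all plane domains and false in general (cf. \S\ref{sec:hor}).

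\vskip .2 cm
\noindent{\bf Theorem 3.} {\it There is a holomorphic quadratic differential on $\DD$ for which $T_\eps$ is a geodesic ray converging to $[\delta_\g]$, where $\g$ is homotopic to a horizontal trajectory. The geodesic $\g$ crosses all but countably many of the vertical trajectories with distinct endpoints, and these have positive transverse measure.

For $dz^2$ on an arbitrary simply connected domain $\Omega\subsetneq\mathbb C$, no leaf of a limit lamination crosses a set of vertical trajectories of positive transverse measure.}
\vskip .2 cm

Thurston's closure in \cite{BS} carries the finer \emph{uniform} weak* topology, in which a ray need not converge even if $\varphi$ is integrable (cf. \cite{HS2}). The exact weights in Theorem 2 settle this question for the strip and the chimney (cf. \S\ref{sec:unif}).

\vskip .2 cm
\noindent{\bf Theorem 4.} {\it The two geodesic rays of $\pm dz^2$ on a horizontal strip converge in the uniform weak* topology. The geodesic ray of $dz^2$ on Strebel's chimney has no limit point in this topology.}

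\section{Geodesic currents and Thurston's boundary}

We use curvature $-1$, and we let $G(\DD)$ be the space of unoriented geodesics. A \emph{geodesic current} is a Radon measure on $G(\DD)$. It is a \emph{measured lamination} if no two geodesics of its support cross. Four points in counterclockwise order on $S^1$ define a box $B=[a,b]\times[c,d]$, with \emph{complementary arcs} $\alpha=(b,c)$ and $\alpha'=(d,a)$ and dual box $B^\perp=[b,c]\times[d,a]$. We have $\LL(B)=\log\frac{(a-c)(b-d)}{(a-d)(b-c)}$, and therefore
\begin{equation}\label{eq:dual}
e^{-\LL_\eps(B)}+e^{-\LL_\eps(B^\perp)}=1.
\end{equation}
For $\chi\in C_c(G(\DD))$ put $\|\lambda\|_\chi=\sup_M|\int\chi\circ M\,d\lambda|$, where $M$ ranges over the M\"obius maps of $\DD$. A current is \emph{bounded} if all these seminorms are finite, and they define the \emph{uniform weak* topology} (cf. \cite{BS}). A class $[\lambda]$, $\lambda\neq0$, is a \emph{limit point} of the ray if $t_n\LL_{\eps_n}\to\lambda$ for some $\eps_n\to0$ and $t_n>0$.

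\begin{lemma}[cf. \cite{BS}]\label{lem:lam}
If $t_n\LL_{\eps_n}\to\lambda$, then $\lambda$ is a measured lamination if and only if $t_n\to0$.
\end{lemma}

\begin{proof}
Two crossing geodesics lie in the interiors of a pair of dual boxes. If both are in the support and $t_n\to0$, then both masses in (\ref{eq:dual}) tend to $\infty$, which is impossible. If $t_n$ is bounded below along a subsequence, then along it $\LL_{\eps_n}(B^\perp)$ is bounded for every $B$. By (\ref{eq:dual}), $\lambda(B)>0$ for every $B$.
\end{proof}

We denote by $X_\eps$ the disk with the flat metric and the conformal structure given by the coordinates $x+i\eps y$. Its ideal boundary is identified with $S^1$ by $T_\eps$, so that $\LL_\eps$ is the Liouville measure of $X_\eps$. We write $\m_\eps$, $d_\eps$ and $\omega_\eps$ for modulus, hyperbolic distance and harmonic measure in $X_\eps$.

\section{The modulus and the Liouville measure}

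Let $\G_B$ be the family of curves joining $[a,b]$ to $[c,d]$. Its modulus is an increasing function of $\LL(B)$, and $\m\,\G_B-\frac1\pi\LL(B)$ has a finite limit as $\LL(B)\to\infty$ (cf. \cite[Lemma 3.3]{HS1}). Hence, with a universal bound,
\begin{equation}\label{eq:mod}
\LL_\eps(B)=\pi\,\m_\eps\G_B+O(1).
\end{equation}
Suppose that $\G_B$ contains disjoint crosscuts $\sigma(t)$, and that in some conformal metric the area element on their union is $dt$ times arclength. This is the case for parallel segments and for concentric circular arcs. The Cauchy--Schwarz inequality gives Ahlfors's length--area estimate (cf. \cite{Ahl})
\begin{equation}\label{eq:la}
\m_\eps\G_B\ge\int\frac{dt}{\mathrm{length}\,\sigma(t)}.
\end{equation}
Upper bounds will come from the next two lemmas.

\begin{lemma}\label{lem:dist}
Let $\alpha,\alpha'$ be the complementary arcs of $B$. If $\omega_\eps(z,\alpha)\ge\eta$ and $\omega_\eps(z',\alpha')\ge\eta$, then $\LL_\eps(B)\le d_\eps(z,z')+2\log(1+1/\eta)$.
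\end{lemma}

\begin{proof}
Map $X_\eps$ onto the upper half-plane so that $\alpha=(-1,1)$ and $\alpha'=\{|x|>R\}$. Then $\LL_\eps(B)=\log\frac{(1+R)^2}{4R}\le\log R$. The Poisson formula gives $|z|\le1+1/\eta$ and $R/|z'|\le1+1/\eta$. Finally, $d_\eps(z,z')\ge\log|z'/z|$.
\end{proof}

\begin{lemma}\label{lem:view}
Let $f$ be continuous on $[x_1,x_2]$. Suppose that $X_1$ contains the region $\{x_1<x<x_2,\ y<f(x)\}$ in a natural parameter, and that the graph of $f$ lies on an arc $\alpha\subset S^1$. Then $\omega_\eps(z,\alpha)$ is bounded below as $\eps\to0$, where $z$ is the point with coordinate $\frac12(x_1+x_2)-i$ in $X_\eps$.
\end{lemma}

\begin{proof}
Put $k=\pi/(x_2-x_1)$ and assume $|\eps f|<1$. On $\{x_1<x<x_2,\ -2<y<\eps f(x)\}$ the maximum principle gives
$$
\omega_\eps(x+iy,\alpha)\ge\sin (k(x-x_1))\,\sinh (k(y+2))/\sinh 3k.\qedhere
$$
\end{proof}

We recognize geodesic rays by a form of Strebel's argument \cite{Str}.

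\begin{lemma}\label{lem:ext}
Suppose that for each large $n$, in some rescaled natural parameter, $X_1$ contains a domain $\{|y|<n,\ a(y)<x<1+b(y)\}$ whose two lateral arcs lie on $S^1$, where $a,b$ are continuous and $|a|,|b|\le1/n$. Then every $T_\eps$ is extremal, and the ray is geodesic.
\end{lemma}

\begin{proof}
Fix $\eps$ and let $\G$ join the parts $|y|\le n-1/\eps$ of the lateral arcs. By (\ref{eq:la}), $\m_1\G\ge(2-o(1))n$ as $n\to\infty$. In $X_\eps$ the domain has area $(2\eps+o(1))n$, and each curve of $\G$ has length at least $1-2/n$ inside it. Thus $\m_\eps\G\le(\eps+o(1))\m_1\G$, and every map with the boundary values of $T_\eps$ has dilatation at least $1/\eps$.
\end{proof}

\section{The rays of locally finite type}

\subsection{Cells, sides and chains}

A \emph{cell} is a domain $V\subset\DD$ with the following two properties. First, $\partial V\cap\DD$ is a finite union of zeros and vertical trajectories, called \emph{seams}, and each end of a seam converges to a zero or to a point of $S^1$. Second, a natural parameter maps $V$ conformally onto
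\begin{equation}\label{eq:cell}
\{x+iy:\ x\in I,\ f^-(x)<y<f^+(x)\}.
\end{equation}
Here $I$ is an open interval and $f^-<f^+$. Each $f^\pm$ is either identically $\pm\infty$, or is real valued, continuous, and monotone near each finite endpoint of $I$.

If the limits of $f^-$ and $f^+$ at a finite endpoint of $I$ are different, the open vertical interval between them is a \emph{side} of $V$. A \emph{free arc} of $V$ is an open arc of $S^1$ with a one-sided neighborhood in $V$.

By Carath\'eodory's theorem, the inverse of the natural parameter extends continuously to the prime ends of (\ref{eq:cell}). The seams lie on the sides. Each graph, and each open segment of a side that misses the seams, corresponds homeomorphically to a free arc. These account for all but finitely many points of the free arcs of $V$.

\begin{definition}\label{def:type}
The differential $\varphi$ is of \emph{locally finite type} if $\DD$ is covered by the closures of a locally finite family of disjoint cells such that the free arcs are dense in $S^1$ and every cluster is finite. A \emph{cluster} is a class of sides under the equivalence relation generated by having a seam in common. If the family is finite, the last two conditions are automatic and $\varphi$ is of \emph{finite type}.
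\end{definition}

The measure $\mu_\varphi$ is the sum of $\int_I\delta_{\g(x)}\,dx/(f^+-f^-)$ over the cells with both $f^\pm$ finite. It is bounded, because $\mu_\varphi(B)\le\m_1\G_B$ by (\ref{eq:la}).

Assume now that $\mu_\varphi=0$. After a change of sign every cell has the form $\{x\in I,\ y<f(x)\}$. For a side $s$ we translate, and if necessary reflect, the variable $x$ so that $s\subset\{x=0\}$ and the cell is $\{0<x<|I|,\ y<f_s(x)\}$. Thus $s$ is a line or a downward half-line. Its two ends converge to points of $S^1$, its \emph{endpoints}. If $f_s$ is finite, the upper endpoint is also the limit of the graph as $x\to0^+$.

Define the \emph{critical radius} $r_s=r_s(\eps)$ as follows.
\begin{itemize}
\item If $f_s(0^+)<\infty$, then $r_s=0$.
\item If $f_s\equiv\infty$, then $r_s=\infty$.
\item Otherwise we call $s$ \emph{cusped}. Fix $x_s>0$ with $f_s$ positive and non-increasing on $(0,x_s]$, and let $r_s=\sup\{r\le x_s: r\le\eps f_s(r)\}$. For small $\eps$ we have $r_s=\eps f_s(r_s)$, and so $r_s\to0$ and $r_s/\eps\to\infty$.
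\end{itemize}
At scale $r$, the side $s$ is \emph{open} if $r<r_s$ and \emph{closed} otherwise.

An infinite end of a side eventually lies either on $S^1$ or on one bank of a seam. In the second case it is \emph{paired} with the end on the other bank. At scale $r$ we link two paired ends unless one of them is the upper end of a closed side. This arranges the sides into finite linear or cyclic sequences, the \emph{chains at scale $r$}. The \emph{angle} of a chain $c$ is
$$
\theta(c)=\pi\cdot\#\{\text{open sides of }c\}+\tfrac\pi2\cdot\#\{\text{closed sides of }c\}.
$$
A linear chain has two unlinked ends, and hence two endpoints on $S^1$. If they are distinct, let $\g(c)$ be the geodesic joining them and put $\delta_c=\delta_{\g(c)}$. For all other chains put $\delta_c=0$. Let $\cG$ be the set of the geodesics $\g(c)$ for all $r$ and $\eps$, and let
\begin{equation}\label{eq:nu}
\nu_\eps=\int_\eps^1\ \sum_{c\text{ at scale }r}\frac{\pi}{\theta(c)}\,\delta_c\ \frac{dr}r .
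\end{equation}

\begin{theorem}\label{thm:formula}
Let $\varphi$ be of locally finite type.
\begin{itemize}
\item[(a)] We have $\eps\LL_\eps\to\pi\mu_\varphi$ as $\eps\to0^+$.
\item[(b)] If $\mu_\varphi=0$, then $\cG$ is locally finite in $G(\DD)$, and
$$\LL_\eps(E)=\nu_\eps(E)+O(1)\quad\text{as }\eps\to0^+$$
for each relatively compact Borel set $E$ with $\partial E\cap\cG=\emptyset$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:log}
In case {\rm(b)}, suppose that each cusped side has a finite exponent $p_s=\lim_{x\to0^+}\log f_s(x)/\log(1/x)$. Then
$$
\frac{\LL_\eps}{\log(1/\eps)}\longrightarrow\int_0^1\sum_c\frac{\pi}{\theta(c)}\,\delta_c\,dt,
$$
where the chains are formed by declaring a cusped side open when $t>1/(1+p_s)$.
\end{corollary}

\begin{proof}
Substitute $r=\eps^t$ in (\ref{eq:nu}). The equation $r_s=\eps f_s(r_s)$ gives $\log r_s/\log\eps\to1/(1+p_s)$.
\end{proof}

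\subsection{The trajectories of finite length}

\begin{proof}[Proof of Theorem \ref{thm:formula}(a)]
By (\ref{eq:mod}) it suffices to show that $\eps\,\m_\eps\G_B\to\mu_\varphi(B)$ for every box $B$. The vertical trajectories and (\ref{eq:la}) give $\eps\,\m_\eps\G_B\ge\mu_\varphi(B)$.

Let $m=\limsup\eps\,\m_\eps\G_B$, which is at most $\m_1\G_B$, and assume $m>0$. Let $h_\eps$ minimize the Dirichlet integral on $X_\eps$ among functions equal to $0$ on $\alpha$ and $1$ on $\alpha'$. The minimum is $1/\m_\eps\G_B$. In the natural parameters of $X_1$ this reads
$$
\iint\big((\partial_xh_\eps)^2+\eps^{-2}(\partial_yh_\eps)^2\big)\,dx\,dy=\frac1{\eps\,\m_\eps\G_B}.
$$
Since $0\le h_\eps\le1$, a suitable sequence converges weakly in $W^{1,2}(\DD)$ to a function $h$ with $\partial_yh=0$ and $\iint(\partial_xh)^2\le1/m$. Its trace is $0$ on $\alpha$ and $1$ on $\alpha'$. Near each regular point, and near each point of a graph or a free vertical segment, $h$ is an absolutely continuous function of $x$ alone. It is constant on every cell with infinite trajectories, since its energy is finite.

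Join $\alpha$ to $\alpha'$ by a path $\beta$ made of finitely many horizontal and vertical segments, avoiding the zeros and ending on graphs or free vertical segments. Along $\beta$ the function $h$ is absolutely continuous and runs from $0$ to $1$. Hence almost every $t\in(0,1)$ is attained an odd number of times, always with non-zero derivative and in cells with finite trajectories.

For such $t$, some trajectory on which $h=t$ crosses $\beta$ an odd number of times, and so separates the ends of $\beta$. Its endpoints are not in $\alpha\cup\alpha'$, where the trace is $0$ or $1$. Thus it belongs to the set $E_B$ of finite trajectories with $\g(x)\in B$. It follows that
$$
1\le\Big(\int_{E_B}|h'|\,dx\Big)^2\le\int_{E_B}(h')^2\,l\,dx\int_{E_B}\frac{dx}{l}\le\frac{\mu_\varphi(B)}m.\qedhere
$$
\end{proof}

\subsection{The trajectories of infinite length}

Assume $\mu_\varphi=0$. A \emph{test arc} is a compact subarc of a graph or of a free open segment of a side. It contains no endpoint of a side, and every open arc of $S^1$ contains a test arc. A \emph{test box} is a box whose complementary arcs are interiors of test arcs. Every geodesic is interior to some test box.

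Let $B$ be a test box. Join its complementary arcs by a path $\beta$ that avoids the zeros and crosses the seams finitely many times. Let $\mathcal V$ be the finite set of cells whose closures meet $\beta$, and let $\cS$ be the union of the clusters of their sides. If $\g(c)\in B$, the closures of the sides of $c$ form a continuum in $\overline\DD$ which must meet $\beta$. Thus $c$ is made of sides from the finite set $\cS$. This proves that $\cG$ is locally finite. Note that $\cG\cap B$ lies in the interior of $B$.

The theorem follows from two estimates.

\begin{lemma}\label{lem:lower}
If $\g\in\cG$ is interior to a box $B'$, then $\LL_\eps(B')\ge\nu_\eps(\{\g\})-O(1)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
If $B$ is a test box, then $\LL_\eps(B)\le\nu_\eps(B)+O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:formula}(b)]
In a test box $B$, choose arbitrarily small disjoint boxes $B_\g$ around the geodesics $\g\in\cG\cap B$. Since $\LL_\eps$ is a positive measure, the two lemmas force
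$$
\LL_\eps(B_\g)=\nu_\eps(\{\g\})+O(1),\qquad\LL_\eps\Big(B\setminus\bigcup B_\g\Big)=O(1).
$$
In particular $\LL_\eps$ is bounded near each geodesic outside $\cG$, and so on each compact set missing $\cG$. The set $E$ is a disjoint union of finitely many boxes $B_\g$ and a subset of such a compact set.
\end{proof}

To prove the lemmas we find long sectors in $X_\eps$. They play the role of Minsky's expanding annuli \cite{Min}.

Fix a test box $B$, with $\mathcal V$ and $\cS$ as above. For $s\in\cS$ we now use the coordinate $z=x+iy$ of $X_\eps$, in which the cell is $\{0<x<|I|,\ y<\eps f_s(x)\}$. We choose constants in the following order, and then take $\eps$ small.
\begin{itemize}
\item The radius $r_0<1$ is small. In particular $6r_0<|I|$ for these cells, and on $(0,3r_0]$ each $f_s$ is bounded, or positive and non-increasing, or infinite.
\item Mark one point on each seam of the sides in $\cS$. The number $H\ge1$ exceeds $|f_s|$ on $(0,3r_0]$ when $r_s=0$. In $X_1$, it exceeds $|y|$ at the marked points, at the finite ends of these seams, and on the vertical complementary arcs of $B$. It also exceeds the sum of the $|k|$ over the gluings $y'=\pm y+k$ along these seams.
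\item The number $A\ge100H$ is large.
\end{itemize}

Remove from $[A\eps,r_0]$ the intervals $(r_s/A,Ar_s)$ for all cusped $s\in\cS$. Call a component $[u,v]$ of the remainder \emph{regular} if $v\ge16u$. Both $A\eps$ and $r_0$ are endpoints of regular intervals, and the part of $[\eps,1]$ outside the regular intervals has $dr/r$-measure $O(1)$. The chains in $\cS$ do not change over a regular interval. A \emph{neck} is a regular interval $[u,v]$ together with one of its chains $c$. On $B$ we have
\begin{equation}\label{eq:necks}
\nu_\eps=\sum_{\text{necks}}\frac\pi{\theta(c)}\log\frac vu\ \delta_c+O(1).
\end{equation}

Fix a neck and put $\kappa=Hu/A$, so that $H\eps\le\kappa\le u/100$. An open side has $r_s\ge Av$, and a closed side has $r_s\le\kappa$. By monotonicity of $f_s$ and the choice of $H$:
\begin{itemize}
\item[(i)] the cell of an open side contains $\{x>0,\ |z|<3v\}$;
\item[(ii)] within $0<x<3r_0$, the cell of a closed side contains $\{y<-\kappa\}$ and misses $\{x>\kappa,\ y>\kappa\}$.
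\end{itemize}

Suppose that $c$ is linear, with angle $\theta$. On the Riemann surface of the logarithm lay out, in order, a half-plane for each open side and a lower quadrant for each closed side. They fill the sector $0\le\arg\zeta\le\theta$. To match the gluings, we let the vertex $\zeta=0$ correspond in each side to a point $iy_s$ with $|y_s|\le H\eps$. By (i) and (ii) we obtain a local isometry $\Psi:W\to X_\eps$, where
$$
W=\{\rho e^{it}:\ u/2<\rho<2v,\ \ 4\kappa/\rho<t<\theta-4\kappa/\rho\}.
$$

For $u\le\rho\le v$, continue the image of the arc $|\zeta|=\rho$ as a circular arc in both directions until it first reaches $S^1$. At each unlinked end of $c$ one of three things happens.

\textsc{Case 1.} It is the upper end of a closed side. By (ii) the arc meets the graph, at a point with $x\le2r_0$ and $y\le5\kappa$.

\textsc{Case 2.} It is any other end which eventually lies on $S^1$. The arc meets the side, at a point whose height in $X_1$ is at least $A-H$ in absolute value.

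\textsc{Case 3.} It is any other end. Then it is paired with the upper end of a closed cusped side $s'$. The arc crosses the seam. By (ii) it meets the graph of $s'$ without leaving $\{x\le4\kappa,\ y\ge u/2\}$ in the coordinate of $s'$.

In all cases this happens within $-4\kappa/\rho\le t\le\theta+4\kappa/\rho$. We obtain a crosscut $\sigma(\rho)$ with
\begin{equation}\label{eq:length}
\mathrm{length}\,\sigma(\rho)\le\theta\rho+8\kappa,
\end{equation}
and $\big||z|-\rho\big|\le H\eps$ on $\sigma(\rho)$ in every side that it visits. The piece added in Case 3 misses the arcs belonging to $s'$ itself, which lie in $y\le5\kappa$. Hence the crosscuts for all $\rho$ and all linear necks are disjoint.

The three cases also locate the endpoints. In Case 3 we use that paired ends have the same endpoint on $S^1$.
\begin{itemize}
\item[(iii)] If $r_0$ is small and $A$ is large, the endpoints of $\sigma(\rho)$ lie in any prescribed neighborhoods of the endpoints of $c$.
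\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Take a test box $B$ containing $\g$. By (iii) we may assume that $\G_{B'}$ contains the crosscuts of all necks with $\g(c)=\g$. By (\ref{eq:length}), each such neck contributes to (\ref{eq:la}) at least
$$
\int_u^v\frac{d\rho}{\theta\rho+8\kappa}\ge\frac1\theta\log\frac vu-O(1).
$$
Now use (\ref{eq:mod}) and (\ref{eq:necks}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
We join the complementary arcs $\alpha,\alpha'$ of $B$ by a path which crosses each neck at most once, and we apply Lemma \ref{lem:dist}. We repeatedly use the Schwarz lemma: at the center of an immersed flat disk of radius $\rho$, the hyperbolic density is at most $2/\rho$. Let $z_s(\rho)$ be the point $\rho e^{-i\pi/4}$ in the coordinate of $s$.

\emph{Step 1: the length of a linear neck.} We claim that for $s\in c$,
\begin{equation}\label{eq:long}
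d_\eps(z_s(u),z_s(v))\le\frac\pi\theta\log\frac vu+O(1).
\end{equation}
Use the coordinate $\tau+it=\log(\zeta/u)$ on $W$ and put $\Lambda=\log(v/u)$. For $0\le\tau\le\Lambda$, the domain $W$ contains the rectangle centered at $\tau+i\theta/2$ with half-length $n=\min(\tau/2,\Lambda-\tau)+\log2$ and height $\theta'=\theta-\frac16e^{-\tau/2}$. This rectangle contains the concentric hyperbolic disk of radius $\pi n/\theta'$ of the infinite strip of height $\theta'$. The hyperbolic density of $W$ at the center is therefore at most
$$
\frac\pi{\theta'}\coth\frac{\pi n}{2\theta'}=\frac\pi\theta+O\big(e^{-\tau/2}+e^{-\pi n/\theta}\big).
$$
The error has bounded integral over $[0,\Lambda]$. The points of $W$ corresponding to $z_s(u)$ and $z_s(v)$ are at bounded hyperbolic distance from $ue^{i\theta/2}$ and $ve^{i\theta/2}$. Since $\Psi$ does not increase hyperbolic distance, (\ref{eq:long}) follows.

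\emph{Step 2: points which see the arcs.} If $\alpha$ lies on a graph, let $z_\alpha$ be the point given by Lemma \ref{lem:view}, and join it to $\alpha$ by a vertical segment. We take $r_0$ so small that this segment is farther than $r_0$ from the sides.

If $\alpha$ lies on a side, there are fixed $y_0$ and $k\in(0,1)$ such that the cell contains the half-disk of radius $k\eps$ about $i\eps y_0$, with its diameter in $\alpha$. Put $z_\alpha=\eps(iy_0+k/2)$ and join it to $\alpha$ horizontally.

In both cases $\omega_\eps(z_\alpha,\alpha)$ is bounded below. Define $z_{\alpha'}$ in the same way.

\emph{Step 3: a finite graph.} In each $V\in\mathcal V$ fix a point $o_V$ with coordinate $x_V-i$ in $X_\eps$. The vertices of the graph are the points $o_V$, $z_\alpha$, $z_{\alpha'}$, the marked points on the seams, and the points $z_s(\rho)$ with $s\in\cS$ and $\rho$ an endpoint of a regular interval. There are four kinds of \emph{short edges}.
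\begin{enumerate}
\item The radial segments joining the points $z_s(\rho)$ across the gaps between consecutive regular intervals.
\item For $\rho\in\{u,v\}$ and sides $s,s'$ linked in a neck, the path from $z_s(\rho)$ to $z_{s'}(\rho)$ along the two circles $|z|=\rho$ and a segment of length at most $H\eps$ on the linking seam.
\item For each side $s$ of $V\in\mathcal V$, the path from $z_s(r_0)$ down to $y=-1$ and then horizontally to $o_V$. If $\alpha$ lies on the graph of $V$, we add the segment from $z_\alpha$ to $o_V$, and likewise for $\alpha'$.
\item The segments from $z_s(A\eps)$ to the marked points on $s$. If $\alpha$ lies on $s$, we add the segment from $z_s(A\eps)$ to $z_\alpha$, and likewise for $\alpha'$.
\end{enumerate}

Short edges have bounded hyperbolic length. Indeed, a point $z$ on an edge of the first two kinds is the center of an immersed flat disk of radius $|z|/4$, and the gaps have bounded $dr/r$-measure. An edge of the third kind is a fixed path with a fixed neighborhood in the cell, because $\eps f\to0$ locally uniformly when $f$ is finite. For the fourth kind, rescale by $1/\eps$. The edge becomes a fixed segment, and the cell becomes $\{y<f_s(\eps x)\}$, which eventually contains each compact subset of $\{x>0,\ y<f_s(0^+)\}$. Each marked point is then the center of a flat disk of fixed radius.

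For each neck $N=([u,v],c)$ we add one \emph{long edge}, the radial segment from $z_s(u)$ to $z_s(v)$ for one chosen $s\in c$. The total number of edges is bounded. For each $s$ all vertices $z_s(\rho)$ lie in one component of the graph. Following $\beta$ through the cells and seams, we see that $z_\alpha$ and $z_{\alpha'}$ lie in one component. Join them by an edge path that repeats no edge. Adding the two segments of Step 2 gives a path $P$ from $\alpha$ to $\alpha'$.

\emph{Step 4: the necks used by $P$.} For a linear neck put $\sigma_N=\sigma(\sqrt{uv})$. In a cyclic neck all sides are open, and we let $\sigma_N$ be the closed curve made of the half-circles $|z|=\sqrt{uv}$ and short segments of the linking seams. In both cases $2u<|z|<v/2$ on $\sigma_N$. Thus $\sigma_N$ crosses the long edge of $N$ once, transversally, and it misses all other edges and the segments of Step 2.

If $P$ uses the long edge of $N$, it crosses $\sigma_N$ exactly once. Since $X_\eps$ is a disk, $\sigma_N$ is not closed, and it separates the two ends of $P$. In (iii) choose the neighborhoods to be arcs missing $\overline\alpha\cup\overline{\alpha'}$. It follows that $\g(c)\in B$. Summing (\ref{eq:long}) over these necks and using (\ref{eq:necks}), we get $d_\eps(z_\alpha,z_{\alpha'})\le\nu_\eps(B)+O(1)$. Lemma \ref{lem:dist} completes the proof.
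\end{proof}

\section{The definable differentials}\label{sec:def}

An expansion of the real field is \emph{o-minimal} if its definable subsets of $\RR$ are finite unions of points and intervals. The semialgebraic sets are the basic example. We use cell decomposition, uniform finiteness, definable choice, and the piecewise continuity and monotonicity of definable functions of one variable (cf. \cite{vdD}).

By Speissegger \cite{Spe}, every such structure has an o-minimal expansion in which the solutions of Pfaffian equations with definable $C^1$ coefficients are definable. In particular, a primitive of a definable $C^1$ one-form on a connected definable open set is definable, and so is the logarithm. We work in this expansion.

\begin{lemma}\label{lem:def}
Under the assumptions of Theorem 1, $\varphi$ is of finite type, and the functions $f^\pm$ of its cells are definable.
\end{lemma}

\begin{proof}
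The zero set is definable and discrete, hence finite. Up to a definable set of dimension at most one, $U$ is a finite disjoint union of simply connected definable open sets without zeros. On each of them a natural parameter is definable, and its fibers have bounded finite size. Ordering each fiber lexicographically, we split the set into finitely many definable pieces on which the parameter is injective.

Apply cell decomposition to the images of their interiors. We obtain finitely many disjoint open \emph{tiles}, each mapped by a definable natural parameter onto a region of the form (\ref{eq:cell}). The rest $\Sigma$ of $U$ is a finite union of points and definable $C^2$ arcs. After subdivision, each arc avoids the zeros and is either vertical or everywhere transverse to the vertical direction.

No trajectory is closed, and none meets a transverse arc twice. Otherwise we would find a Jordan domain in $U$ in which the vertical line field has total index $1$ or $1/2$, whereas all zeros have negative index. Hence each trajectory consists of a bounded number of pieces, each of which is a vertical segment of a tile, a vertical arc of $\Sigma$, or a point. It follows that lying on the same trajectory is a definable equivalence relation, and that length along trajectories is definable.

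Each end of a trajectory is a definable curve, so it converges in the sphere, to a zero or to a point of $\partial U$. In the latter case its image in $\DD$ converges to a point of $S^1$ (cf. \cite[Proposition 2.14]{Pom}).

Choose a definable set meeting each trajectory exactly once. It contains no vertical arc, so it is a finite union of points and transverse $C^2$ arcs. Along one such arc take a natural parameter, and continue it along the trajectories through the arc. It maps their union conformally onto a set (\ref{eq:cell}), where $f^\pm$ are definable with values in $[-\infty,\infty]$. After we delete finitely many points of $I$, each $f^\pm$ is identically infinite, or continuous and monotone, on each remaining interval. These intervals give the cells, and the finitely many trajectories left over are the seams.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{lem:def} we may apply Theorem \ref{thm:formula}. If $\mu_\varphi\neq0$ we are in case (a). Suppose that $\mu_\varphi=0$. If $\cG=\emptyset$, then $\LL_\eps$ is locally bounded and Lemma \ref{lem:lam} gives (c).

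Suppose that $\cG\ne\emptyset$, and let $m(\eps)=O(\log\frac1\eps)$ be the total mass of $\nu_\eps$. Call a chain \emph{initial} if it is formed when all cusped sides are closed. Every linear chain is a concatenation of initial chains, consecutive ones having a common endpoint. Hence some initial chain has distinct endpoints. It is present at all scales above the critical radii of the cusped sides. These radii tend to $0$, so $m(\eps)\to\infty$.

The functions $r_s(\eps)$ are definable. For small $\eps$ their order is therefore constant, and each $\nu_\eps(\{\g\})$ is a fixed linear combination of $\log\eps$ and the $\log r_s(\eps)$ for cusped $s$. The bounded definable functions $\nu_\eps(\{\g\})/m(\eps)$ have limits. Thus $\LL_\eps/m(\eps)$ converges to a probability measure on the finite set $\cG$. It is a lamination by Lemma \ref{lem:lam}, and (b) holds.
\end{proof}

For $dz^2$ on a semialgebraic domain the functions $f_s$ are semialgebraic, so their exponents $p_s$ are rational. By Corollary \ref{cor:log}, in case (b) we may then take $m(\eps)=\log\frac1\eps$, and all weights of the limit are rational.

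\section{The strip and the chimney}

\subsection{The weights}\label{sec:ex}

We apply Theorem \ref{thm:formula} to $dz^2$ on four domains. All four rays are geodesic by Lemma \ref{lem:ext}.

The vertical strip $S'=\{|x|<1\}$ has two chains of angle $\pi$, and both give its axis $\g_0$. Hence
\begin{equation}\label{eq:strip}
\LL^{S'}_\eps=2\log\tfrac1\eps\ \delta_{\g_0}+O(1).
\end{equation}
The chimney $C$ has three cells. Over each of $x=\pm1$ an open side is linked to a closed one, giving a chain of angle $3\pi/2$. If $\g_\pm$ joins the corner $\pm1$ to the top of the chimney, then
\begin{equation}\label{eq:chimney}
\LL^C_\eps=\tfrac23\log\tfrac1\eps\ (\delta_{\g_-}+\delta_{\g_+})+O(1).
\end{equation}
The domain $\{y>x^2\}$ is a cell without sides, so it falls under case (c) of Theorem 1.

Finally consider $C\cup\{x>1,\ y<f(x-1)\}$, where $f$ is positive, continuous and decreasing, and $f(0^+)=\infty$. The side $s$ of the right cell is now cusped. The chain over $x=1$ gives the geodesic $\g'$ from the top of the chimney to the top of the cusp. Its angle is $3\pi/2$ for $r\ge r_s$ and $2\pi$ for $r<r_s$. Therefore
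$$
\LL_\eps=\tfrac23\log\tfrac1\eps\ \delta_{\g_-}+\big(\tfrac23\log\tfrac1{r_s}+\tfrac12\log\tfrac{r_s}\eps\big)\delta_{\g'}+O(1).
$$
Choose $f$ so that $\log f(x)/\log(1/x)$ has lower limit $0$ and upper limit $\infty$ as $x\to0^+$. Then $\log r_s/\log\eps$ accumulates at every point of $[0,1]$. The ray diverges, with limit set $\{[\delta_{\g_-}+t\delta_{\g'}]:\frac34\le t\le1\}$.

\subsection{The uniform weak* topology}\label{sec:unif}

\begin{proof}[Proof of Theorem 4]
\emph{The strip.} Let $S=\{0<y<\pi\}$, and let $\lambda_K$ be the pull-back of its Liouville measure by $x+iy\mapsto Kx+iy$. The two rays correspond to $K\to\infty$ and $K\to0$. By Theorem \ref{thm:formula}(a) and (\ref{eq:strip}) they satisfy, respectively,
$$
\lambda_K/K\to\int_\RR\delta_{\g(x)}\,dx,\qquad\lambda_K/\log(1/K)\to2\delta_{\g_0}
$$
in the weak* topology, where $\g_0$ is the axis of $S$.

Suppose that one of these limits is not uniform. Then the differences, tested against functions $\chi\circ M_n$ along a sequence $K_n$, stay away from zero. The support of $\chi\circ M_n$ lies in the set $E_n$ of geodesics meeting a hyperbolic disk of fixed radius about $z_n=M_n^{-1}(i\pi/2)$. All the currents are invariant under real translations and under $z\mapsto i\pi-z$. So we may assume that $z_n=iy_n$ with $y_n\le\pi/2$. By weak* convergence $M_n$ has no convergent subsequence, and hence $y_n\to0$.

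Passing to the half-plane by $e^z$, we find a constant $k$ such that for large $n$ each geodesic of $E_n$ has an endpoint $s\in\RR$ with $|s|\le ky_n$. Moreover, if its other endpoint $t$ is real, then $|s-t|\ge y_n/k$. For endpoints $s,t\in\RR$ and for endpoints $s,t+i\pi$, the densities of $\lambda_K$ are
$$
\frac{K^2}{4\sinh^2(K(s-t)/2)}\le\frac1{(s-t)^2}\qquad\text{and}\qquad\frac{K^2}{4\cosh^2(K(s-t)/2)}.
$$
The second has integral $K$ in $t$. Hence $\lambda_K(E_n)=O(1+Ky_n)$, which tends to $0$ after either normalization. The masses of $E_n$ for the two limits also tend to $0$. This is a contradiction.

\emph{The chimney.} Suppose that there is a uniform limit point. By (\ref{eq:chimney}) we may normalize so that $t_n\LL^C_{\eps_n}\to\lambda=\frac23(\delta_{\g_-}+\delta_{\g_+})$ uniformly, where $t_n=1/\log(1/\eps_n)$.

For $k>0$ let $\psi_k:\DD\to C$ be the Riemann map with $\psi_k(0)=ik$ and $\psi_k'(0)>0$. As $k\to\infty$, the maps $\psi_k-ik$ converge to a Riemann map $\psi:\DD\to S'$ by the kernel theorem. By reflection, their inverses converge uniformly on compact subsets of the closed strip. Since $T_\eps(C)=C$ and $T_\eps(z+ik)=T_\eps(z)+i\eps k$, the cross-ratios of points on the walls converge, both before and after applying $T_\eps$. Thus for fixed $\eps$ we have $\psi_k^*\LL_\eps^C\to\psi^*\LL_\eps^{S'}$. Also, both geodesics $\psi_k^{-1}(\g_\pm)$ tend to $\psi^{-1}(\g_0)$.

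Choose $\chi$ equal to $1$ at $\psi^{-1}(\g_0)$. The maps $\psi_k$ differ by M\"obius maps, so letting $k\to\infty$ gives
$$
\Big|t_n\int\chi\,d(\psi^*\LL^{S'}_{\eps_n})-\frac43\Big|\le\|t_n\LL^C_{\eps_n}-\lambda\|_\chi.
$$
The right side tends to $0$. By (\ref{eq:strip}) the left side tends to $2-\frac43$, a contradiction.
\end{proof}

\section{A geodesic ray with a horizontal limit}\label{sec:hor}

\subsection{The plane domains}

The second part of Theorem 3 follows from Lemma \ref{lem:lam} and the next proposition.

\begin{proposition}
Let $\varphi=dz^2$ on a simply connected domain $\Omega\subsetneq\mathbb C$. If a geodesic crosses the geodesics of two vertical trajectories lying on different vertical lines, then $\LL_\eps$ is bounded on a neighborhood of it.
\end{proposition}

\begin{proof}
Let $k>0$ be the distance between the lines. Choose a box $B$ around the geodesic such that both trajectories join its complementary arcs. A Riemann map has finite radial limits almost everywhere, so these arcs are also joined by a crosscut contained in some disk $|z|<R$. Every curve of $T_\eps(\G_B)$ meets this disk and has diameter at least $k$. Hence $1/k$ on $|z|<R+k$ is an admissible metric, and $\m_\eps\G_B\le\pi(1+R/k)^2$. Now use (\ref{eq:mod}).
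\end{proof}

\subsection{The construction}

Let $Q$ be the open first quadrant and put $F(w)=\sinh(\sinh w)$. The function $\sinh$ maps $\Pi=\{\Re w>0,\ 0<\Im w<\pi/2\}$ conformally onto $Q$. It maps each half-strip $\{\pm\Re w>0,\ |\Im w-j\pi|<\pi/2\}$, $j\in\mathbb Z$, conformally onto the left or the right half-plane. Hence $F$ maps each component of $Q\setminus F^{-1}(i\RR)$ conformally onto one of these half-planes, with one exception. The exceptional component $P\subset\Pi$ is adjacent to the positive real axis and is mapped onto $Q$.

For $K\ge1$ the stretch $x+iy\mapsto Kx+iy$ fixes $i\RR$ pointwise. It therefore lifts through $F$, component by component, to a homeomorphism $\Phi_K$ of $\overline Q$ which is the identity on $F^{-1}(i\RR)$. In particular $\Phi_K$ is the identity on the imaginary axis. Put
$$
W_K=Q\setminus\{w\in P:\Re F\ge K\},\qquad\ell_K=\{w\in P:\Re F=K\}.
$$
Let $\xi_K=\operatorname{arsinh}K$ and $w_K=\operatorname{arsinh}\xi_K$. Then $W_K$ is a Jordan domain in the sphere, bounded by the positive imaginary axis, $[0,w_K]$ and $\ell_K$. We have $W_1\subset W_K=\Phi_K(W_1)$.

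Let $Y_K$ be the double of $(W_K,dF^2)$ along the vertical trajectory $\ell_K$. It contains the half-strip $\{0<x<2K,\ y>0\}$. Along the bottom of this half-strip attach the region
$$
\{0<x<2K,\ f(x/K)<y\le0\},\qquad f(x)=\sqrt{|x-1|}-1.
$$
The result is a conformal disk $Z_K$ with a holomorphic quadratic differential. We take $(\DD,\varphi)$ to be $Z_1$. The map $\Phi_K$ extends to a homeomorphism $Z_1\to Z_K$ which is the horizontal stretch by $K$ in natural parameters. Thus $X_\eps$ is $Z_{1/\eps}$ with its metric scaled by $\eps$.

Let $a,a'\in S^1$ be the two copies of $w=0$. They divide $S^1$ into two open arcs. The \emph{floor} is the graph of $f$. The \emph{wall} consists of the two copies of the positive imaginary axis and the point $p$ given by $w=\infty$. The segment $\{0<x<2,\ y=0\}$ is a horizontal trajectory from $a$ to $a'$. Let $\g$ be the geodesic with these endpoints.

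The vertical trajectories over $0<x<2$ join the floor to $p$, so they cross $\g$. Those in the half-planes have both ends at $p$. The remaining ones lie in the copies of $F^{-1}(i\RR)$ and are countable in number. The cusp of the floor at $1-i$ satisfies the assumption of Lemma \ref{lem:ext}, so the ray is geodesic.

\begin{lemma}\label{lem:hor}
Put $K=1/\eps$.
\begin{itemize}
\item[(a)] If $\g$ is interior to a box $B$, then $\LL_\eps(B)\ge\frac14\log\log K-O(1)$.
\item[(b)] Every other geodesic is interior to a box $B$ with $\LL_\eps(B)=O(\log\log\log K)$.
\end{itemize}
\end{lemma}

For a fixed box $B_0$ around $\g$, the lemma gives $\LL_\eps/\LL_\eps(B_0)\to\delta_\g$. This proves the first part of Theorem 3.

\begin{proof}[Proof of Lemma \ref{lem:hor}]
(a) The coordinate $\xi=\sinh w$ identifies $\Pi\cap W_K$ with $Q\setminus\{\xi\in\Pi:\Re\sinh\xi\ge K\}$. Through $x+iy=\sinh\xi$, it extends to the left half of the attached region, which becomes a subset of $\{\Re\xi>0,\ -\pi/2<\Im\xi\le0\}$.

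Fix $A\ge2$. For $A\le r\le\xi_K-1$, follow the circle $|\xi-\xi_K|=r$ in both directions from $\xi_K-r$. Going up, it meets $\ell_K$ before reaching $\xi_K+r$. Going down, it meets the floor before reaching $\Im\xi=-\pi/2$, where $y<-1$. At this floor point $\Re\xi\le\xi_K-r+\pi/2$, and so $x/K\le e^{\pi/2-A}$.

Doubling these arcs gives disjoint crosscuts of $Z_K$ of $|d\xi|$-length at most $4\pi r$. For large $A$ their endpoints are close to $a$ and $a'$, so they belong to $\G_B$. By (\ref{eq:la}), $\m_\eps\G_B\ge\frac1{4\pi}\log\frac{\xi_K-1}A$. Since $\xi_K\ge\log K$, part (a) follows from (\ref{eq:mod}).

(b) A geodesic other than $\g$ has an endpoint on the floor or on the wall. For a small box around it, either both complementary arcs meet the floor or both meet the wall.

In the first case apply Lemma \ref{lem:view}, after a half-turn, to the region $\{0<x<2,\ y>\eps f(x)\}$ of $X_\eps$. The two resulting points are fixed points of the half-strip $\{0<x<2,\ y>0\}$, so their distance is bounded. Lemma \ref{lem:dist} gives $\LL_\eps(B)=O(1)$.

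In the second case fix $w_0\in W_1$ and let $w_0'$ be its mirror image. Recall that $W_1\subset W_K$ and that $\Phi_K$ is the identity on the imaginary axis. Hence each complementary arc has harmonic measure bounded below in $Z_K$, at $w_0$ or at $w_0'$. By Lemma \ref{lem:dist} it remains to estimate the distance between these two points in $Y_K\subset Z_K$.

Let $\omega$ be the harmonic measure of $\ell_K$ in $W_K$ at $w_0$. By the maximum principle, $\omega$ is at least the harmonic measure of $[w_K,\infty)$ in $Q$ at $w_0$, which is comparable to $w_K^{-2}$. Map $Y_K$ symmetrically onto the strip $|\Im z|<\pi/2$, with $\ell_K$ going to $\RR$. Then $w_0$ has height $y_0=\frac\pi2(1-\omega)$, and its distance to $w_0'$ is
$$
2\int_0^{y_0}\frac{dt}{\cos t}\le2\int_0^{y_0}\frac{dt}{1-2t/\pi}=\pi\log\frac1\omega=O(\log w_K).
$$
Since $w_K=O(\log\log K)$, this proves (b).
\end{proof}

\end{document}
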